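\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\sect}[1]{\refstepcounter{section}\subsection*{\S\,\thesection. #1}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\U}{\operatorname{U}}

\begin{document}

\begin{center}
{\large\bf Capelli elements for the classical Lie algebras\\[3pt]
and the dominance order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

Let $\g$ be one of the complex Lie algebras $\mathfrak{so}_N,\mathfrak{sp}_N$.
To a partition $\nu$ with at most $N$ parts, Nazarov attached a rational
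function $Z_\nu(u)$ with values in the centre of $\U(\g)$. He expanded its
leading term in Schur polynomials, and found that each coefficient is a
plethysm coefficient times a ratio of content products. His proof depends on
the formula of Ivanov and Rains for bispherical functions on the symmetric
group. We give a short proof which does not need these functions. It is based
on the fact that a Schur function is triangular with respect to both the
complete and the elementary symmetric functions. The result appears below as
Theorem~\ref{main} and Corollary~\ref{cauchy}.

\sect{The elements $Z_\nu(u)$ in the algebra $\U(\g)$}

This section contains the definitions from [N], the classical facts that we
need, and a comparison with earlier work.

Put $V=\CC^N$ and $M=[N/2]$. The indices $i,j$ range over $-M,\ldots,M$, with
$0$ omitted when $N$ is even. For $\g=\mathfrak{so}_N$ put $\theta=1$ and
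$\varepsilon_i=1$. For $\g=\mathfrak{sp}_N$ put $\theta=-1$ and
$\varepsilon_i=\operatorname{sgn}i$. In both cases put $\eta=\theta/2$. Define
a bilinear form on the standard basis of $V$ by
$\langle\xi_i,\xi_j\rangle=\varepsilon_i\,\delta_{i,-j}$, so that
$\langle v,v'\rangle=\theta\,\langle v',v\rangle$. Then $\g$ consists of the
operators skew-adjoint for this form. In terms of the matrix units it is
spanned by $F_{ij}=E_{ij}-\varepsilon_i\varepsilon_jE_{-j,-i}$. Let $P$ be the
flip of $V\ot V$, and let
\[
Q=\sum_{ij}\varepsilon_i\varepsilon_j\,E_{ij}\ot E_{-i,-j}\,,
\qquad
F(u)=-u-\eta+\sum_{ij}E_{ij}\ot F_{ji}\,.
\]
Here $Q\in\End(V)^{\ot2}$ and $F(u)\in\End(V)\ot\U(\g)[u]$. Subscripts $p,q$
on an operator indicate the factors of $V^{\ot n}$ where it acts.

The box in row $l$ and column $r$ of a Young diagram has \emph{content} $r-l$.
For a standard tableau $U$ with $k$ boxes, let $c_p(U)$ be the content of the
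box containing $p$. Let $\Phi_U\in\CC S_k$ be the primitive idempotent which
projects onto the vector of the Young basis labelled by $U$. The sum of the
$\Phi_U$ over all $U$ of a given shape $\omega$ is the minimal central
idempotent $\Pi_\omega$.

Now fix a partition $\nu$ of $n=2m$ with at most $N$ parts, and a standard
tableau $T$ of shape $\nu$. Write $c_p=c_p(T)$, and let $Y_T$ be the operator
by which $\Phi_T$ acts on $V^{\ot n}$. The function introduced in [N] is
\[
Z_\nu(u)=\tr\biggl(Y_T\,\prod_{p=1}^n
\Bigl(1+\frac{Q_{1p}+\ldots+Q_{p-1,p}}{2u+c_p}\Bigr)F_p(u+c_p)\biggr),
\]
where $p$ increases from left to right and the trace is over $V^{\ot n}$. By
[N, Section 2] it is central and independent of $T$. We will use neither
property.

The values of $Z_\nu(u)$ have degree at most $n$ in $\U(\g)$. Its
\emph{leading term} is its image in the $n$-th symmetric power of $\g$.
Identify $\g$ with $\g^*$ by the form $\frac12\tr(XX')$. Then $F_{ji}$ becomes
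the function taking $X\in\g$ to its matrix entry $X_{ij}$, so the leading term
is the polynomial function on $\g$
\begin{equation}\label{symbol}
f_\nu(X\,|\,u)=\tr\biggl(Y_T\,\prod_{p=1}^n
\Bigl(1+\frac{Q_{1p}+\ldots+Q_{p-1,p}}{2u+c_p}\Bigr)X_p\biggr).
\end{equation}
As $X$ is adjoint to $-X$, its eigenvalues are $\pm x_1,\ldots,\pm x_M$, with
one more eigenvalue $0$ for odd $N$. The polynomial called
$f_\nu(x_1,\ldots,x_M\,|\,u)$ in [N] is the restriction of \eqref{symbol} to
the diagonal matrices in $\g$. We abbreviate $(x_1^2,\ldots,x_M^2)$ to $x^2$.

Our notation $s_\lambda,h_\lambda,e_\lambda$ for symmetric functions is that
of [M]. We write $\lambda\geq\mu$ for the dominance order, in which every
partial sum of $\lambda$ is at least the corresponding partial sum of $\mu$.
The conjugation $\lambda\mapsto\lambda'$ reverses this order. Apart from the
Cauchy identity, we will use three textbook facts.

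\smallskip
(A) The \emph{Jucys--Murphy element} $z_p=(1,p)+\ldots+(p-1,p)$ commutes with
$S_{p-1}$, and $z_p\,\Phi_U=\Phi_U\,z_p=c_p(U)\,\Phi_U$. See [J, Mu].

\smallskip
(B) For $X\in\End(V)$ the trace of $Y_TX^{\ot n}$ is the value of $s_\nu$ at
the eigenvalues of $X$. This is Schur's character formula
[M, Chapter I, Appendix A].

\smallskip
(C) The Kostka matrix is unitriangular [M, Sections I.6 and I.7]. We need this
in two forms. First, $s_\mu$ is a linear combination of the $h_\lambda$ with
$\lambda\geq\mu$, and also of the $e_\lambda$ with $\lambda\geq\mu'$. Second,
take a Young subgroup of $S_k$ whose block sizes form a partition $\kappa$.
Its symmetrizer annihilates $\Pi_\omega$ unless $\omega\geq\kappa$, and its
antisymmetrizer annihilates $\Pi_\omega$ unless $\omega'\geq\kappa$.

\smallskip
When $\nu$ is a single row or column, the leading term was found by Molev and
Nazarov [MN]. The general formula is [N, Theorem 3.4], and we know of no later
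proof of it. In [N] the trace \eqref{symbol} is expressed through the elements
$z_1,z_3,\ldots,z_{2n-1}$ of $\CC S_{2n}$. We keep this idea, and derive a
coordinate-free version of it in Proposition~\ref{reduction}. The argument of
[N] also needs characteristic maps on the double cosets of the hyperoctahedral
group, the sizes of these cosets, and a multiplicity one theorem. It then
quotes a theorem of Bergeron and Garsia [BG], and the formula of Ivanov [I] and
Rains [R] together with its normalizing constant.

None of these results is assumed here. The eigenvalues supplied by [BG] are
computed in Proposition~\ref{eigenvalue}, starting from a relation which we
take from Zinn-Justin [Z, proof of Proposition 4] and verify below. Everything
else is replaced by Proposition~\ref{support}. The statement of that
proposition is not new. Under Schur--Weyl duality it corresponds to the
description of the invariants $s_\mu(x^2)$ by Okounkov and Olshanski [OO],
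which is the counterpart for $GL_N$ of the results of [I, R]; see also
[OO, Theorem 6.1]. Our contribution is to prove it by the two opposite
dominance inequalities familiar from the theory of Young symmetrizers, and to
observe that this vanishing property alone is enough. No bispherical function
has to be evaluated or normalized.

\sect{Jucys--Murphy elements in the space $V^{\ot2n}$}

Let the tensor $v_1\ot v_2$ stand for the operator
$v\mapsto\langle v_2,v\rangle\,v_1$ on $V$. This identifies $\End(V)^{\ot n}$
with $V^{\ot2n}$, the $p$-th copy of $\End(V)$ occupying the places $2p-1$ and
$2p$. The group $S_{2n}$ permutes the places. We denote this action by
$\circ$, to distinguish it from the multiplication of operators.

For any $A,B\in\End(V)$ we have
\begin{gather}
P\,(A\ot B)=(1,3)\circ(A\ot B),\qquad
(A\ot B)\,P=(2,4)\circ(A\ot B),\label{P}\\
(A\ot1)\,Q\,(1\ot B)=(2,3)\circ(A\ot B).\label{Q}
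\end{gather}
To check this, take $A=v_1\ot v_2$ and $B=v_3\ot v_4$. Then \eqref{P} is
immediate. Further,
$Q(v\ot v_3)=\langle v,v_3\rangle\sum_i\varepsilon_i\,\xi_i\ot\xi_{-i}$ and
$\sum_i\varepsilon_i\langle v_2,\xi_i\rangle\,\xi_{-i}=\theta\,v_2$. Hence the
left side of \eqref{Q} sends $v\ot v'$ to
$\langle v_3,v\rangle\langle v_4,v'\rangle\,v_1\ot v_2$. So it is the tensor
$v_1\ot v_3\ot v_2\ot v_4$, as required.

For a variable $t$ put
\[
D(t)=(t+z_1)(t+z_3)\cdots(t+z_{2n-1})\in\CC S_{2n}[t].
\]

\begin{proposition}\label{reduction}
For any $X\in\g$ we have
\[
(2u+c_1)\cdots(2u+c_n)\,f_\nu(X\,|\,u)
=\tr\bigl(Y_T\cdot(D(2u)\circ X^{\ot n})\bigr).
\]
\end{proposition}

\begin{proof}
Put $t=2u$ and $K_p=t+c_p+\sum_{q<p}(2q,2p-1)$. By \eqref{Q}, for any
$A\in\End(V)^{\ot(p-1)}$
\[
(A\ot1)\,(t+c_p+Q_{1p}+\ldots+Q_{p-1,p})\,X_p=K_p\circ(A\ot X).
\]
Let $\Phi$ be the image of $\Phi_T$ under the embedding
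$(q,p)\mapsto(2q-1,2p-1)$ of $S_n$ in $S_{2n}$. By \eqref{P} it acts as left
multiplication by $Y_T$. So the left side of the proposition is the trace of
the operator $(\Phi\,K_n\cdots K_1)\circ X^{\ot n}$.

By (A) we have $c_p\,\Phi=\Phi\sum_{q<p}(2q-1,2p-1)$, that is,
$\Phi K_p=\Phi\,(t+z_{2p-1})$. The element $z_{2p-1}$ commutes with
$K_1,\ldots,K_{p-1}\in\CC S_{2p-2}[t]$. Therefore
\[
\Phi\,K_p\cdots K_1=\Phi\,K_{p-1}\cdots K_1\,(t+z_{2p-1}),
\]
and $\Phi\,K_n\cdots K_1=\Phi\,D(t)$ by induction.
\end{proof}

Let $\cS$ be the space of symmetric tensors in $\g^{\ot n}$. It is spanned by
the powers $X^{\ot n}$ with $X\in\g$. The adjoint of the operator $v_1\ot v_2$
is $\theta\,v_2\ot v_1$. Hence $\cS$ consists of those $w\in V^{\ot2n}$ for
which
\begin{equation}\label{S}
(2p-1,2p)\circ w=-\theta\,w,\qquad
(2q,2p)\circ w=(2q-1,2p-1)\circ w
\end{equation}
for all $p$ and all $q<p$. The central idempotents of $\CC S_{2n}$ preserve
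these conditions. So $\cS$ is the direct sum of its subspaces
$\cS_\omega=\Pi_\omega\circ\cS$, where $\omega$ ranges over the partitions of
$2n$.

For a partition $\mu$ of $m$ with contents $b_1,\ldots,b_m$ put
\[
\widehat\mu=(2\mu_1,2\mu_1,2\mu_2,2\mu_2,\ldots),\qquad
b_\mu(u)=\prod_{k=1}^m\,(u+b_k)(u+b_k+\eta).
\]
The diagram $\widehat\mu$ arises by cutting each box of $\mu$ into a
$2\times2$ square.

\begin{proposition}\label{eigenvalue}
The element $D(2u)$ acts on every $\cS_\omega$ as a scalar. It acts on
$\cS_{\widehat\mu}$ as $2^n\,b_\mu(u)$.
\end{proposition}

\begin{proof}
Let $w\in\cS_\omega$. Apply $(2q-1,2q)$ to the second relation in \eqref{S}
and use the first. This gives $(2q-1,2p)\circ w=(2q,2p-1)\circ w$. Together
with \eqref{S} it shows, after summation over $q<p$, that
\[
z_{2p}\circ w=(z_{2p-1}-\theta)\circ w .
\]
Write $w$ as the sum of the vectors $\Phi_U\circ w$ with $U$ of shape
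$\omega$. If $\Phi_U\circ w\neq0$, then the last relation and (A) give
$c_{2p}(U)=c_{2p-1}(U)-\theta$ for all $p$. So the eigenvalue
$d(t)=\prod_p(t+c_{2p-1}(U))$ of $D(t)$ on this vector satisfies
\begin{equation}\label{square}
d(t)\,d(t-\theta)=\prod_c\,(t+c),
\end{equation}
where $c$ runs over the contents of all boxes of $\omega$.

At most one monic polynomial satisfies \eqref{square}. Indeed, the ratio
$r(t)$ of two solutions obeys $r(t)\,r(t-\theta)=1$. It is then a periodic
rational function, hence constant, hence $1$. Thus $d(t)$ depends only on
$\omega$, which proves the first claim. A box of $\mu$ with content $b$ gives
four boxes of $\widehat\mu$ with contents $2b,\,2b+\theta,\,2b-\theta,\,2b$.
So for $\omega=\widehat\mu$ the solution of \eqref{square} is
$\prod_k(t+2b_k)(t+2b_k+\theta)$. At $t=2u$ this is $2^n\,b_\mu(u)$.
\end{proof}

\sect{Schur expansion of the leading term}

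Let $\varphi$ be a homogeneous symmetric function of degree $m$. Then
$X\mapsto\varphi(x^2)$ is a homogeneous polynomial function of degree $n$ on
$\g$, because up to sign the $e_k(x^2)$ are coefficients of the characteristic
polynomial of $X$. So there is a unique linear form $[\varphi]$ on $\cS$ with
\[
[\varphi](X^{\ot n})=\varphi(x^2)\quad\text{for all }X\in\g .
\]
It depends linearly on $\varphi$. The next proposition is the key step.

\begin{proposition}\label{support}
The form $[s_\mu]$ vanishes on $\cS_\omega$ unless $\omega=\widehat\mu$.
\end{proposition}

\begin{proof}
Since $\det(1-tX)=\prod_{k=1}^M(1-t^2x_k^2)$, the traces of $X^{\ot2r}$ on the
symmetric and the antisymmetric tensors in $V^{\ot2r}$ are $h_r(x^2)$ and
$(-1)^re_r(x^2)$. For a partition $\lambda$ of $m$, let $A_\lambda^+$ and
$A_\lambda^-$ be the projectors on $V^{\ot n}$ which symmetrize and
antisymmetrize over the subgroup
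$S_{2\lambda_1}\times S_{2\lambda_2}\times\cdots$ of $S_n$. Then for
$w=X^{\ot n}$, and hence for all $w\in\cS$,
\[
[h_\lambda](w)=\tr\,(A_\lambda^+\,w\,A_\lambda^+),\qquad
[e_\lambda](w)=(-1)^m\tr\,(A_\lambda^-\,w\,A_\lambda^-).
\]
By \eqref{P}, the left factor $A_\lambda^\pm$ acts on the odd places of
$V^{\ot2n}$ and the right factor acts on the even places. So the maps
$w\mapsto A_\lambda^\pm\,w\,A_\lambda^\pm$ are the symmetrizer and the
antisymmetrizer of a Young subgroup of $S_{2n}$ with block sizes
$\widehat\lambda$. By (C), on $\cS_\omega$ the form $[h_\lambda]$ vanishes
unless $\omega\geq\widehat\lambda$, and the form $[e_\lambda]$ vanishes unless
$\omega'\geq\widehat\lambda$.

The map $\lambda\mapsto\widehat\lambda$ commutes with conjugation. It also
preserves dominance: if $a_k=\lambda_1+\ldots+\lambda_k$, then the partial sums
of $\widehat\lambda$ are $2a_{k-1}+2a_k$ and $4a_k$. Now suppose that
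$[s_\mu]$ is not zero on $\cS_\omega$. Expanding $s_\mu$ in the $h_\lambda$
with $\lambda\geq\mu$, we get $\omega\geq\widehat\mu$. Expanding it in the
$e_\lambda$ with $\lambda\geq\mu'$, we get $\omega'\geq(\widehat\mu)'$, that
is, $\omega\leq\widehat\mu$. Thus $\omega=\widehat\mu$.
\end{proof}

We can now prove [N, Theorem 3.4]. Take variables $y=(y_1,\ldots,y_N)$ and
define the plethysm coefficients $L_{\mu\nu}$ by
\begin{equation}\label{L}
s_\mu(y^2)=s_\mu(y_1^2,\ldots,y_N^2)=\sum_\nu L_{\mu\nu}\,s_\nu(y).
\end{equation}
Put $c_\nu(u)=(u+c_1/2)\cdots(u+c_n/2)$. In \eqref{L} and below, sums over
$\nu$ run through the partitions of $n=2m$ with at most $N$ parts. Sums over
$\mu$ run through the partitions of $m$ with at most $M$ parts.

\begin{theorem}\label{main}
For $\g=\mathfrak{so}_N,\mathfrak{sp}_N$ and any standard tableau $T$ of shape
$\nu$, the leading term of $Z_\nu(u)$ is
\[
f_\nu(X\,|\,u)=\sum_\mu\,\frac{b_\mu(u)}{c_\nu(u)}\,
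L_{\mu\nu}\,s_\mu(x_1^2,\ldots,x_M^2).
\]
\end{theorem}

\begin{proof}
Expand each side of
\[
\prod_{l=1}^N\det(1-y_lX)^{-1}=\prod_{k=1}^M\prod_{l=1}^N(1-x_k^2\,y_l^2)^{-1}
\]
by the Cauchy identity, and compare the coefficients of $s_\nu(y)$. By (B) and
\eqref{L} we get $\tr(Y_TX^{\ot n})=\sum_\mu L_{\mu\nu}\,s_\mu(x^2)$. Since
the powers $X^{\ot n}$ span $\cS$,
\begin{equation}\label{trace}
\tr(Y_T\,w)=\sum_\mu L_{\mu\nu}\,[s_\mu](w)\quad\text{for all }w\in\cS .
\end{equation}
The tensor $w=D(2u)\circ X^{\ot n}$ lies in $\cS$ by
Proposition~\ref{eigenvalue}. By Proposition~\ref{support} the form $[s_\mu]$
sees only the component in $\cS_{\widehat\mu}$, where $D(2u)$ acts as
$2^n\,b_\mu(u)$. Hence
\[
[s_\mu](w)=2^n\,b_\mu(u)\,[s_\mu](X^{\ot n})=2^n\,b_\mu(u)\,s_\mu(x^2).
\]
By Proposition~\ref{reduction} the left side of \eqref{trace} for this $w$ is
$2^n\,c_\nu(u)\,f_\nu(X\,|\,u)$.
\end{proof}

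The two corollaries drawn in [N] follow at once.

\begin{corollary}
We have $f_\nu=0$ unless the diagram $\nu$ can be tiled by dominoes.
\end{corollary}

\begin{proof}
The left side of \eqref{L} is a polynomial in the power sums of even degree.
By the Murnaghan--Nakayama rule, $L_{\mu\nu}\neq0$ therefore implies that $\nu$
is a disjoint union of border strips of even length. Each such strip can be
cut into dominoes.
\end{proof}

\begin{corollary}\label{cauchy}
We have the identity
\[
\sum_\nu c_\nu(u)\,f_\nu(X\,|\,u)\,s_\nu(y)
=\sum_\mu b_\mu(u)\,s_\mu(x^2)\,s_\mu(y^2).
\]
\end{corollary}

\begin{proof}
Multiply the formula of Theorem~\ref{main} by $c_\nu(u)\,s_\nu(y)$, sum over
$\nu$, and use \eqref{L}.
\end{proof}

Two small cases illustrate the theorem. For $n=2$ we have $Y_T=(1\pm P)/2$,
according to whether $\nu=(2)$ or $\nu=(1,1)$. The traces of $X_1X_2$,
$PX_1X_2$, $X_1QX_2$, $PX_1QX_2$ are $\tr X^2$ multiplied by $0,1,-1,\theta$
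respectively. So \eqref{symbol} gives directly
\[
f_\nu(X\,|\,u)=\pm\,\frac{u+\eta}{u\pm1/2}\,(x_1^2+\ldots+x_M^2),
\]
in agreement with $s_{(1)}(y^2)=s_{(2)}(y)-s_{(1,1)}(y)$.

The first diagram to which two partitions $\mu$ contribute is $\nu=(2,2)$.
Here $L_{\mu\nu}=1$ for both $\mu=(2)$ and $\mu=(1,1)$, and
\[
f_\nu(X\,|\,u)=
\frac{(u+1)(u+1+\eta)\,h_2(x^2)+(u-1)(u-1+\eta)\,e_2(x^2)}{u\,(u-\eta)}\,.
\]

\begin{thebibliography}{MN}

\bibitem[BG]{BG} N.~Bergeron and A.~Garsia,
Zonal polynomials and domino tableaux,
Discrete Math., {\bf 99} (1992), 3--15.

\bibitem[I]{I} V.~Ivanov,
Bispherical functions on the symmetric group associated with the
hyperoctahedral subgroup,
J.~Math.~Sci., {\bf 96} (1999), 3505--3516.

\bibitem[J]{J} A.~Jucys,
Symmetric polynomials and the center of the symmetric group ring,
Rep.~Math.~Phys., {\bf 5} (1974), 107--112.

\bibitem[M]{M} I.~Macdonald,
``Symmetric Functions and Hall Polynomials'', second edition,
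Clarendon Press, Oxford, 1995.

\bibitem[MN]{MN} A.~Molev and M.~Nazarov,
Capelli identities for classical Lie algebras,
Math.~Ann., {\bf 313} (1999), 315--357; arXiv:q-alg/9712021.

\bibitem[Mu]{Mu} G.~Murphy,
A new construction of Young's seminormal representation of the symmetric
groups,
J.~Algebra, {\bf 69} (1981), 287--297.

\bibitem[N]{N} M.~Nazarov,
Capelli elements in the classical universal enveloping algebras,
arXiv:math/9811129 (1998).

\bibitem[OO]{OO} A.~Okounkov and G.~Olshanski,
Shifted Schur functions II. The binomial formula for characters of classical
groups and its applications,
Amer.~Math.~Soc.~Translations, {\bf 181} (1998), 245--271;
arXiv:q-alg/9612025.

\bibitem[R]{R} E.~Rains,
``Attack of the Zonal Polynomials'',
Harvard University preprint, 1995, as cited in [N].

\bibitem[Z]{Z} P.~Zinn-Justin,
Jucys--Murphy elements and Weingarten matrices,
Lett.~Math.~Phys., {\bf 91} (2010), 119--127; arXiv:0907.2719.

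\end{thebibliography}

\end{document}
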